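\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.09in]{geometry}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=3pt,label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Tor}{\operatorname{Tor}}

\title[The radical well-mixed basis theorem]{The radical well-mixed basis theorem over Noetherian rings and for several endomorphisms}
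\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the ascending chain condition for radical well-mixed difference ideals in every finitely difference-generated algebra over a Noetherian ring with an arbitrary endomorphism. This extends the recent theorem of Li and Wang over fields. For several commuting endomorphisms over a field, we show that the chain condition holds if and only if the ideals are required to be reflexive for all but at most one of them. In particular, Hrushovski's conjecture is false for partial difference rings. We also find the optimal number of inverse transforms needed to pass from the radical well-mixed closure of a system to its perfect closure. It is the Krull dimension of the coefficient ring plus the sum of the orders of the system in its variables. The basis theorems are proved by following the transforms of an initial until one of them vanishes, treating the remaining variables by induction, and then eliminating backwards.
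\end{abstract}
\maketitle

\section{Introduction}

Ritt and Raudenbush proved that ascending chains of perfect difference ideals stabilize in a difference polynomial ring over a difference field \cite{RR}. Their theorem extends in two directions. The field may be replaced by any difference ring whose perfect ideals satisfy the chain condition, and the single endomorphism may be replaced by finitely many commuting ones \cite{Cohn,Cohn70,LevinBook}. A perfect ideal is the same thing as a radical, well-mixed, reflexive difference ideal. This paper examines what becomes of the two extensions when reflexivity is dropped.

The chain condition for radical well-mixed ideals was suggested by Hrushovski, who proved it under an additional hypothesis \cite[Lemma~4.35]{Hrushovski}. Levin showed that radicality cannot be omitted \cite{LevinMixed}, and proved the chain condition for prime difference ideals over a field with one endomorphism \cite{LevinPrime}. Wang treated monomial and binomial ideals \cite{WangMonomial,WangBinomial}. Wibmer showed that the conjecture is equivalent to finiteness of the set of minimal prime difference ideals, and proved that finiteness for Hopf algebras \cite{Wibmer}. Li and Wang have now proved the conjecture for one endomorphism over an arbitrary field \cite[Theorem~1.1]{LiWang}. They also showed that the perfect closure of a system is the $N$th inverse transform of its radical well-mixed closure for some $N$ \cite[Theorem~1.3]{LiWang}. They leave open both an effective value of $N$ and the case of several commuting operators. The conjecture is stated for several operators by McGrath \cite{McGrath}, who proves a finiteness theorem for Hopf ideals in that setting.

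A \emph{difference ring} is a commutative ring $A$ with pairwise commuting endomorphisms $\sigma_1,\ldots,\sigma_m$, which need not be injective. We write $\sigma=\sigma_1$ and call $A$ \emph{ordinary} if $m=1$. Let $\Theta$ be the free commutative monoid on the $\sigma_l$. The difference polynomial ring over $A$ is
\[
 R=A\{y_1,\ldots,y_n\}=A[\theta y_i:\theta\in\Theta,\ 1\le i\le n].
\]
An ideal $I$ stable under every $\sigma_l$ is a \emph{difference ideal}. It is \emph{well-mixed} if $ab\in I$ implies $a\sigma_l(b)\in I$ for all $l$, and \emph{$\sigma_l$-reflexive} if $\sigma_l^{-1}(I)=I$. Negative powers always denote inverse images. Prime difference ideals are not assumed to be reflexive.

The first theorem replaces the coefficient field by any Noetherian ring.

\begin{theorem}[Basis theorem over Noetherian rings]\label{thm:main}
Let $A$ be a Noetherian ring with an arbitrary endomorphism $\sigma$, and let $n\ge0$. The radical well-mixed difference ideals of $A\{y_1,\ldots,y_n\}$ satisfy the ascending chain condition. Equivalently, each of them is the radical well-mixed closure of a finite set.
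\end{theorem}

\begin{corollary}\label{cor:algebras}
Let $B$ be a finitely difference-generated algebra over an ordinary Noetherian difference ring, for instance over $\mathbb Z$. Then the radical well-mixed difference ideals of $B$ satisfy the ascending chain condition, and each is a finite intersection of prime difference ideals.
\end{corollary}

In contrast with the perfect case, it is not enough to assume the chain condition for $A$. The theorem fails over a domain with only two prime ideals (Example~\ref{ex:base}).

The second theorem settles the question for several operators.

\begin{theorem}[Several endomorphisms]\label{thm:partial}
Let $K$ be a field with $m$ commuting endomorphisms, let $n\ge1$, and let $0\le r\le m$. The radical well-mixed difference ideals of $K\{y_1,\ldots,y_n\}$ that are $\sigma_l$-reflexive for all $l>r$ satisfy the ascending chain condition if and only if $r\le1$.
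\end{theorem}

The case $r=0$ is the classical perfect basis theorem, and $r=m=1$ is the theorem of Li and Wang. The case $r=1<m$ strengthens the former and generalizes the latter. It holds over more general rings, including $\mathbb Z$ (Theorem~\ref{thm:reflexive-base}). The case $r=m\ge2$ disproves the conjecture for partial difference rings. In fact the chain condition then fails for prime difference ideals, and for $m=2$ a single binomial can have infinitely many minimal prime difference ideals.

For a subset $F$ of an ordinary difference ring, let $\CC(F)$ be its radical well-mixed closure and $\PP(F)$ its perfect closure. The third theorem gives the best exponent relating the two.

\begin{theorem}[Optimal inverse-transform bound]\label{thm:bound}
Let $A$ be an ordinary Noetherian difference ring of finite Krull dimension $d$, and let $n\ge1$. Suppose that every element of $F\subseteq A\{y_1,\ldots,y_n\}$ has order at most $h_i\ge0$ in $y_i$ for each $i$. Then
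\[
 \PP(F)=\sigma^{-N}\bigl(\CC(F)\bigr)\qquad\text{for } N=d+h_1+\cdots+h_n.
\]
For every $d,h_1,\ldots,h_n$ there are $A$ and $F$ for which no smaller exponent works.
\end{theorem}

The proofs of the basis theorems use neither the Ritt--Raudenbush theorem nor the theorem of Li and Wang. Suppose that a prime difference ideal $Q$ contains a characteristic set of a prime $P$. Ritt reduction gives $P\subseteq Q$ if $Q$ contains no transform of an initial. Otherwise we take the first transform that lies in $Q$. From that point on, induction applies. The earlier variables are then recovered by eliminating in the reverse order, which uses only initials outside $Q$. Over a ring, we keep track of flatness throughout this process. A noninjective endomorphism of the coefficients is handled by filtering by the powers of its eventual kernel.

Section~\ref{sec:closures} sets up the induction, and Section~\ref{sec:triangular} collects the facts on triangular bases. The main construction is in Section~\ref{sec:models}. Theorems~\ref{thm:main} and~\ref{thm:bound} are proved in Sections~\ref{sec:noetherian} and~\ref{sec:bound}, and the proof of Theorem~\ref{thm:partial} is completed in Section~\ref{sec:two}. Section~\ref{sec:final} discusses the hypotheses.

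\section{Admissible ideals and their closures}\label{sec:closures}

In this section $R$ is any difference ring. Let $T\subseteq\Theta$ be the submonoid generated by $\sigma_2,\ldots,\sigma_m$.

\begin{definition}
A difference ideal is \emph{admissible} if it is radical, well-mixed, and $\sigma_l$-reflexive for $2\le l\le m$. The least admissible ideal containing $U$ is denoted by $\CC(U)$.
\end{definition}

For $m=1$ this agrees with the earlier notation. Intersections, directed unions, and inverse images under difference homomorphisms preserve admissibility. Hence $\CC(U)$ is the union of the ideals $\CC(F)$ with $F\subseteq U$ finite. It follows that admissible ideals satisfy the ascending chain condition exactly when each has the form $\CC(F)$ with $F$ finite. For an admissible prime $Q$ we put
\[
 Q_k=\sigma^{-k}(Q).
\]
These are admissible primes, and $Q=Q_0\subseteq Q_1\subseteq\cdots$.

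For $m=1$ the next lemma is \cite[Lemma~2.10]{Hrushovski}.

\begin{lemma}[Prime representation]\label{lem:primes}
Every admissible ideal $I$ is an intersection of admissible primes.
\end{lemma}
\begin{proof}
Let $f\notin I$. Suppose that $\tau_1(f)\cdots\tau_k(f)\in I$ with $\tau_i\in T$. Well-mixedness gives $\tau(f)^k\in I$ for $\tau=\tau_1\cdots\tau_k$, and hence $f\in I$, which is false. So some minimal prime $\fp$ over $I$ contains no $\tau(f)$ with $\tau\in T$. Since $I$ is radical, each $x\in\fp$ satisfies $tx\in I$ for some $t\notin\fp$. Then $t\sigma_l(x)\in I$, so $\sigma_l(x)\in\fp$. Thus $\fp$ is a difference ideal. The directed union $\bigcup_{\tau\in T}\tau^{-1}(\fp)$ is an admissible prime that contains $I$ and not $f$.
\end{proof}

We use the familiar maximal counterexample argument twice, so we state it abstractly; compare \cite[Lemma~5.1]{LiWang}.

\begin{lemma}[Maximal counterexample]\label{lem:max}
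Let ``$F$ controls $I$'' be a relation between finite subsets $F$ and admissible ideals $I$ of $R$. Assume that:
\begin{enumerate}
\item if $F$ controls $I$, $F\subseteq\CC(F')$ and $I'\subseteq I$, then $F'$ controls $I'$;
\item if $gg'\in F$, and both $F\cup\{g\}$ and $F\cup\{g'\}$ control $I$, then $F$ controls $I$;
\item $\{1\}$ controls $R$.
\end{enumerate}
Call $I$ \emph{bad} if no finite subset of $I$ controls $I$. If there is a bad ideal, then there is a bad prime $P$ such that, for every $g\notin P$, some finite $H\subseteq P$ has the property that $H\cup\{g\}$ controls $P$.
\end{lemma}
\begin{proof}
By (i), the union of a chain of bad ideals is bad. Let $P$ be a maximal bad ideal; it is proper by (iii). If $g\notin P$, then $\CC(P\cup\{g\})$ is controlled by one of its finite subsets. That subset lies in $\CC(H\cup\{g\})$ for some finite $H\subseteq P$, so $H\cup\{g\}$ controls $P$ by (i). Suppose that $g,g'\notin P$ and $gg'\in P$. We may choose one $H$ that serves for both $g$ and $g'$ and contains $gg'$. Then $H$ controls $P$ by (ii), a contradiction. Hence $P$ is prime.
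\end{proof}

\begin{corollary}[Local criterion]\label{cor:local}
Suppose that for every admissible prime $P$ there are a finite set $F\subseteq P$ and an element $b\notin P$ such that every admissible prime containing $F$ and not $b$ contains $P$. Then the admissible ideals of $R$ satisfy the ascending chain condition.
\end{corollary}
\begin{proof}
Say that $F$ controls $I$ if $I\subseteq\CC(F)$. The hypotheses of Lemma~\ref{lem:max} hold by Lemma~\ref{lem:primes}. If the chain condition fails, take the bad prime $P$ supplied by Lemma~\ref{lem:max}, its $F$ and $b$, and a finite $H\subseteq P$ with $P\subseteq\CC(H\cup\{b\})$. Every admissible prime containing $F\cup H$ contains $P$, whether or not it contains $b$. So $P=\CC(F\cup H)$, a contradiction.
\end{proof}

\section{Triangular bases and tails}\label{sec:triangular}

We use standard facts on flatness and dimension \cite{Eisenbud}, and \emph{generic freeness} in the following form \cite[Tag~051T]{Stacks}. If $B$ is a domain and $E$ is a finitely generated $B$-algebra, then for some $b\in B\setminus\{0\}$ the $B[b^{-1}]$-algebra $E[b^{-1}]$ is finitely presented and is free as a module.

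The flat algebras that we construct are not Noetherian. The following property lets us apply Krull's intersection theorem to them.

\begin{definition}
A $B$-algebra $C$ is \emph{tame} if it is flat over $B$ and every finite subset of $C$ lies in the image of a flat $B$-algebra homomorphism $C_0\to C$, with $C_0$ finitely presented over $B$.
\end{definition}

\begin{lemma}[Tame algebras]\label{lem:tame}
\leavevmode
\begin{enumerate}
\item Localizations and finitely presented flat algebras are tame.
\item Tameness is preserved by base change and by composition. The direct limit of a sequence $B\to C_1\to C_2\to\cdots$ of tame homomorphisms is tame over $B$.
\item Let $B$ be Noetherian, let $C$ be a local tame $B$-algebra, and let $\fn\subseteq B$ be an ideal with $\fn C\ne C$. Then $\bigcap_{e}(GC+\fn^eC)=GC$ for every finite $G\subseteq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) and stability under base change follow from the definition. Let $B\to C\to C'$ be tame, and let $X\subseteq C'$ be finite. Choose a flat map $C'_0\to C'$, with $C'_0$ finitely presented over $C$, whose image contains $X$. A presentation of $C'_0$ and preimages of the elements of $X$ involve finitely many coefficients from $C$. These lie in the image of a flat map $C_0\to C$ with $C_0$ finitely presented over $B$. Lifting the coefficients gives a finitely presented $C_0$-algebra $C''$ with $C'_0=C\otimes_{C_0}C''$. The map $C''\to C'_0\to C'$ is flat, and its image contains $X$. This proves stability under composition. The assertion on limits follows, since the limit is flat over each $C_k$.

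For (iii), let $f$ lie in the intersection. Choose a flat map $C_0\to C$, with $C_0$ finitely presented over $B$, whose image contains $f$ and $G$. Localize $C_0$ at the inverse image of the maximal ideal. Then $C_0$ is Noetherian and local, and $C_0\to C$ is faithfully flat. Hence $f\in GC_0+\fn^eC_0$ for all $e$, and Krull's intersection theorem gives $f\in GC_0$.
\end{proof}

We next recall Ritt's characteristic sets \cite{Cohn,LevinBook} in a convenient form. Let $Z=\{z_1<z_2<\cdots\}$ be a finite or infinite sequence of variables over a ring $B$. The \emph{initial} of a nonconstant polynomial is its leading coefficient with respect to its greatest variable. A family $\UU\subseteq B[Z]$ of nonconstant polynomials is \emph{triangular} if its members have distinct greatest variables. For such a family,
\begin{equation}\label{eq:tri-tame}
 B[Z]/(\UU),\ \text{with all initials of $\UU$ inverted, is tame over $B$.}
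\end{equation}
To see this, adjoin the variables one at a time. Each step is either a polynomial extension or a localization followed by adjoining a root of a monic polynomial. Lemma~\ref{lem:tame} applies.

Let $P$ be a prime of $B[Z]$. For $z\in Z$, consider the elements of $P$ with greatest variable $z$ and initial outside $P$. Let $d(z)$ be their least degree in $z$, with $d(z)=\infty$ if there are none. A \emph{triangular basis} $\UU$ of $P$ over $B$ consists of one such element of degree $d(z)$ for each $z$ with $d(z)<\infty$. If an element of $P$ has greatest variable $z$ and degree less than $d(z)$ in $z$, then all its coefficients with respect to $z$ lie in $P$. Pseudo-division and induction on the greatest variable therefore show that
\begin{equation}\label{eq:reduce}
 \text{for each $f\in P$ there is a product $H$ of initials of $\UU$ with } Hf\in(\UU,P\cap B).
\end{equation}

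Now let $R=A\{y_1,\ldots,y_n\}$. Order the variables $\theta y_i$ by the total degree of $\theta$, then lexicographically by its exponents, and then by $i$. The operators preserve this order. The \emph{tails} of $R$ and of an ideal $P\subseteq R$ are
\[
 R^{(k)}=A[\sigma^k\theta y_i:\theta\in\Theta,\ 1\le i\le n],\qquad P^{(k)}=P\cap R^{(k)}.
\]
The map $\sigma^l$ identifies $R^{(k+l)}$ with the base change of $R^{(k)}$ along $\sigma^l:A\to A$. Also, $R^{(k)}$ is a polynomial ring over $R^{(k+1)}$ in the variables $\sigma^k\tau y_i$, $\tau\in T$.

\begin{lemma}[Finitely many generators]\label{lem:generators}
Let $(B,\Gamma)$ be either $(A,\Theta)$ or $(R^{(k+1)},T)$. Let $P$ be a prime of $R^{(k)}$ with $\theta^{-1}(P)=P$ for all $\theta\in\Gamma$. Then $P$ has a triangular basis over $B$ consisting of $\Gamma$-transforms of finitely many of its members.
\end{lemma}

We call these members the \emph{generators} of the basis. Every initial of the basis is a $\Gamma$-transform of the initial of a generator.

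\begin{proof}
If $g\in P$ has greatest variable $z$ and initial $H\notin P$, then $\theta g\in P$ has greatest variable $\theta z$, the same degree, and initial $\theta H\notin P$. Thus $d(\theta z)\le d(z)$ for $\theta\in\Gamma$. So the pairs $(z,e)$ with $d(z)\le e<\infty$ form an upward closed subset of $n$ copies of $\Gamma\times\NN$. By Dickson's lemma it has finitely many minimal elements $(w,d(w))$. Every $z$ with $d(z)<\infty$ is therefore $\theta w$ for one of these $w$ with $d(w)\le d(z)$, and then $d(w)=d(z)$. Choose a polynomial for each $w$ and take the corresponding transforms.
\end{proof}

\begin{lemma}[Stable tails]\label{lem:tails}
Let $A$ be a domain on which every $\sigma_l$ is injective. Let $P\subseteq R$ be an admissible prime with $P\cap A=0$. There is $j\ge0$ such that:
\begin{enumerate}
\item $P^{(j)}$ is a $\sigma$-reflexive ideal of $R^{(j)}$;
\item for all $l\ge0$ and $f\in P^{(j+l)}$, some nonzero $a\in A$ satisfies $af\in\sigma^l(P^{(j)})R^{(j+l)}$.
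\end{enumerate}
\end{lemma}
\begin{proof}
The prime $P^*=\bigcup_kP_k$ is reflexive for all the operators, and $P^*\cap A=0$. For a variable $z$ of $R$, let $d_k(z)$ be the number $d(\sigma^kz)$ attached to the prime $P^*\cap R^{(k)}$ over $A$. As in the preceding proof, $d_{k+1}(z)\le d_k(z)$ and $d_k(\theta z)\le d_k(z)$. Dickson's lemma, applied to the triples $(k,z,e)$ with $d_k(z)\le e<\infty$, gives $j$ such that $d_k=d_j$ for all $k\ge j$.

Let $\UU$ be a triangular basis of $P^*\cap R^{(j)}$ over $A$ as in Lemma~\ref{lem:generators}. Then $\sigma^l\UU$ is a triangular basis of $P^*\cap R^{(j+l)}$ for every $l$. Since there are finitely many generators, $\sigma^l\UU\subseteq P$ for large $l$. After increasing $j$ we may assume $\UU\subseteq P$. By \eqref{eq:reduce}, $P^*\cap R^{(j)}=P^{(j)}$, which proves (i).

Let $f\in P^{(j+l)}$. By \eqref{eq:reduce}, $\sigma^l(H)f\in(\sigma^l\UU)$ for some $H\in R^{(j)}\setminus P$. Put $K=\Frac A$. The ring
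\[
 K\otimes_A\bigl(R^{(j+l)}/\sigma^l(P^{(j)})R^{(j+l)}\bigr)
\]
is the base change of the domain $K\otimes_A(R^{(j)}/P^{(j)})$ along the field extension $\sigma^l:K\to K$. It is thus a free module over that domain, and $\sigma^l(H)$ is a nonzerodivisor in it. Hence $f$ vanishes in it, which proves (ii).
\end{proof}

\begin{lemma}[Initial variables]\label{lem:head}
Let $m=1$, let $P\subseteq R$ be prime, and let $k\ge0$. There are $b'\in R^{(k)}\setminus P$ and a finite set $G'\subseteq P$ such that $(R/P)[1/b']$ is tame over $R^{(k)}/P^{(k)}$, and $G'\cup P^{(k)}$ generates $PR[1/b']$.
\end{lemma}
\begin{proof}
The ring $R$ is a polynomial ring in $nk$ variables over $R^{(k)}$. Apply generic freeness to $R/P$ over the domain $R^{(k)}/P^{(k)}$. Finite presentation gives $G'$.
\end{proof}

\section{Flat models}\label{sec:models}

Throughout this section, except in Theorem~\ref{thm:reflexive-base}, $A$ is a domain on which every $\sigma_l$ is injective, and $R=A\{y_1,\ldots,y_n\}$. Fix an integer $s\ge0$. For an admissible prime $Q$, put
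\[
 \Lambda_Q=(R/Q)_{Q_s}.
\]
If $s=0$, this is the residue field of $Q$. Positive values of $s$ are needed only in Section~\ref{sec:noetherian}.

\begin{definition}
An admissible prime $Q$ \emph{has a model over} an ideal $I$ if the canonical map $R\to\Lambda_Q$ is a composite of $A$-algebra homomorphisms $R\to C\to\Lambda_Q$, where $C$ is tame over $A$ and $IC=0$.
\end{definition}

If $Q$ has a model over $I$, then $I\subseteq Q$.

\begin{proposition}[Existence of models]\label{prop:models}
Assume that $s=0$ or $m=1$. For every admissible ideal $I\subseteq R$ there are a finite set $F\subseteq I$ and a nonzero $u\in A$ such that
\begin{equation}\label{eq:control}
 \begin{gathered}
 \text{every admissible prime $Q\supseteq F$ containing none of $u,\sigma u,\sigma^2u,\ldots$}\\
 \text{has a model over $I$.}
 \end{gathered}
\end{equation}
\end{proposition}
\begin{proof}
Say that $F$ controls $I$ if \eqref{eq:control} holds for some nonzero $u\in A$. Two such elements $u$ can be replaced by their product, so the hypotheses of Lemma~\ref{lem:max} hold. Suppose that the proposition fails, and let $P$ be the bad prime supplied by that lemma. We have $P\cap A=0$, since for a nonzero $u\in P\cap A$ the set $\{u\}$ would control $P$ vacuously.

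Take $j$ from Lemma~\ref{lem:tails}. By Lemma~\ref{lem:generators}, choose a triangular basis $\UU$ of $P^{(j)}$ over $A$ and, for $0\le k\le j$, a triangular basis $\VV_k$ of $P^{(k)}$ over $R^{(k+1)}$. Let $b\in R^{(j)}$ be the product of the initials of the generators of $\UU$ and $\VV_j$. If $s=0$, let $G'$ be the set of generators of $\VV_0,\ldots,\VV_{j-1}$, and let $b'$ be the product of their initials. If $s>0$, take $b'$ and $G'$ from Lemma~\ref{lem:head} with $k=j$. In either case Lemma~\ref{lem:tails}(i) gives
\[
 \sigma^s(b)\notin P,\qquad \sigma^s(b')\notin P.
\]
So there is a finite $F\subseteq P$ such that $F\cup\{\sigma^sb\}$ and $F\cup\{\sigma^sb'\}$ both control $P$, with the same $u$. Enlarge $F$ to contain $G'$ and the generators of $\UU$ and $\VV_j$. We show that $F$ controls $P$, which is a contradiction.

Let $Q\supseteq F$ be an admissible prime containing no $\sigma^ku$. If $\sigma^sb'\in Q$, then $Q$ has a model over $P$. Assume therefore that $b'\notin Q_s$. Call an index $k$ \emph{settled} if $R^{(k)}\to\Lambda_Q$ factors, over $A$, through a tame $A$-algebra $C$ with $P^{(k)}C=0$. We must show that $0$ is settled. We use two observations.

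First, a flat $A$-algebra is torsion-free. By Lemma~\ref{lem:tails}(ii), to settle $j+l$ it is enough to have $\sigma^l(P^{(j)})C=0$.

Second, suppose that $C$ settles $k+1$, and that $\VV\subseteq Q\cap R^{(k)}$ is triangular over $R^{(k+1)}$ with initials outside $Q_s$. Let $C^+$ be the ring
\begin{equation}\label{eq:extend}
 \bigl(C\otimes_{R^{(k+1)}}R^{(k)}\bigr)/(\VV)\quad\text{with the initials of $\VV$ inverted.}
\end{equation}
By \eqref{eq:tri-tame} and Lemma~\ref{lem:tame}, $C^+$ is tame over $A$. The map $R^{(k)}\to\Lambda_Q$ factors through it.

\emph{Step 1: the index $j$ is settled.} Suppose first that $\sigma^ib\notin Q_s$ for all $i\ge0$. Since $Q_s$ is admissible, it contains no $\Theta$-transform of $b$, and hence no initial of $\UU$. Also $\UU\subseteq Q$. By \eqref{eq:tri-tame} and \eqref{eq:reduce}, the ring $R^{(j)}/(\UU)$ with initials inverted settles $j$.

Otherwise, let $i$ be least with $\sigma^ib\in Q_s$. The admissible prime $Q_i$ contains $F\cup\{\sigma^sb\}$ and no $\sigma^ku$. It therefore has a model $R\to C'\to\Lambda_{Q_i}$ over $P$. The map $\sigma^i$ induces a homomorphism $\Lambda_{Q_i}\to\Lambda_Q$. Base change along $\sigma^i:A\to A$ thus factors the canonical map as
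\[
 R^{(i)}\longrightarrow A\otimes_{\sigma^i,A}C'\longrightarrow\Lambda_Q.
\]
The middle ring is tame over $A$, and $\sigma^i(P)$ vanishes in it. Restricting to $R^{(j+i)}$, we see that $j+i$ is settled.

Now let $0\le l<i$, and suppose that $C$ settles $j+l+1$. The family $\sigma^l\VV_j$ lies in $Q$. Its initials are $T$-transforms of factors of $\sigma^lb$, so they lie outside $Q_s$ by the choice of $i$. Form the ring $C^+$ of \eqref{eq:extend} for this family. For $f\in P^{(j)}$, \eqref{eq:reduce} gives $Hf\in(\VV_j,P^{(j+1)})$ with $H$ a product of initials of $\VV_j$. Hence
\[
 \sigma^l(H)\,\sigma^l(f)\in\bigl(\sigma^l\VV_j,\,P^{(j+l+1)}\bigr),
\]
and $\sigma^l(f)$ vanishes in $C^+$. Thus $j+l$ is settled. Descending induction on $l$ completes Step~1.

\emph{Step 2: the index $0$ is settled.} If $s=0$, apply \eqref{eq:extend} and \eqref{eq:reduce} successively to $\VV_{j-1},\ldots,\VV_0$. Their initials lie outside $Q$ because $b'\notin Q$. If $s>0$, let $C$ settle $j$. Then $Q$ contains $G'\cup P^{(j)}$ and not $b'$, so $P\subseteq Q$. As $b'\notin Q_s$, the map $R\to\Lambda_Q$ factors through
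\[
 C\otimes_{R^{(j)}/P^{(j)}}(R/P)[1/b'].
\]
This ring is tame over $A$ by Lemmas~\ref{lem:head} and~\ref{lem:tame}, and $P$ vanishes in it.
\end{proof}

The case $s=0$ already gives the positive half of Theorem~\ref{thm:partial}.

\begin{theorem}[Reflexive coefficient rings]\label{thm:reflexive-base}
Let $A$ be a difference ring with $m\ge1$ operators. Suppose that its admissible ideals satisfy the ascending chain condition and that its admissible primes are $\sigma$-reflexive. Then the admissible ideals of $A\{y_1,\ldots,y_n\}$ satisfy the ascending chain condition.
\end{theorem}
\begin{proof}
We check Corollary~\ref{cor:local}. Let $P$ be an admissible prime. Choose a finite set $F_0$ whose admissible closure in $A$ is $\fp=P\cap A$. Every $\sigma_l$ is injective on the domain $A/\fp$. Apply Proposition~\ref{prop:models} with $s=0$ to the image of $P$ in $(A/\fp)\{y_1,\ldots,y_n\}$, and lift the result to $F\subseteq P$ and $u\in A\setminus\fp$. Let $Q$ be an admissible prime containing $F_0\cup F$ and not $u$. Then $Q\supseteq\fp$. Since $Q\cap A$ is $\sigma$-reflexive, $Q$ contains no $\sigma^ku$. Hence $Q\supseteq P$.
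\end{proof}

The hypotheses hold for every difference field, for $\mathbb Z$, and for every Noetherian difference ring on which $\sigma$ is an automorphism.

\section{The basis theorem over Noetherian rings}\label{sec:noetherian}

In this section $m=1$ and $A$ is Noetherian. We first reduce the infinitely many conditions on $u$ in \eqref{eq:control} to a single one.

\begin{lemma}[Bounded entry time]\label{lem:entry}
For every $u\in A$ there is $N$ such that a prime difference ideal of $A$ containing some $\sigma^ku$ contains $\sigma^Nu$.
\end{lemma}
\begin{proof}
Otherwise, for each $N$ there are a prime difference ideal $\mathfrak q_N$ and $k_N>N$ with $\sigma^{k_N}u\in\mathfrak q_N$ and $\sigma^{k_N-1}u\notin\mathfrak q_N$. Fix a nonprincipal ultrafilter on $\NN$. Let $\mathfrak r_i$ be the set of $a\in A$ such that $\sigma^{k_N-i}(a)\in\mathfrak q_N$ for almost all $N$. These are prime ideals, and $\mathfrak r_{i+1}\subseteq\mathfrak r_i=\sigma^{-1}(\mathfrak r_{i+1})$. Since $\mathfrak r_0$ has finite height, $\mathfrak r_i=\mathfrak r_{i+1}$ for some $i$. Taking inverse images under $\sigma^i$ gives $\mathfrak r_0=\mathfrak r_1$. But $u\in\mathfrak r_0\setminus\mathfrak r_1$.
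\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check Corollary~\ref{cor:local} for a prime difference ideal $P$ of $R=A\{y_1,\ldots,y_n\}$. Finitely many generators of $P\cap A$ may be included in $F$. We may therefore assume that $A$ is a domain and $P\cap A=0$. Put
\[
 P^*=\bigcup_kP_k,\qquad \fn=P^*\cap A,\qquad \bar A=A/\fn,\qquad \bar R=R/\fn R,\qquad \bar P=P^*/\fn R.
\]
Then $\sigma$ is injective on the domain $\bar A$, and $\bar P$ is a reflexive prime difference ideal with $\bar P\cap\bar A=0$. Let $\bar K=\Frac\bar A$.

The ideal $\fn$ is the union of the kernels of the powers of $\sigma$ on $A$. So $\sigma^s(\fn)=0$ for large $s$, and $\sigma^s$ induces a difference homomorphism
\[
 \rho:\bar R\longrightarrow R,\qquad \rho^{-1}(P^*)=\bar P.
\]
Fix $s$ so large that $\rho$ also maps the generators of a triangular basis of $\bar P$ over $\bar A$ into $P$. By \eqref{eq:reduce}, $\rho(\bar P)\subseteq P$.

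Take $j$ from Lemma~\ref{lem:tails} for $\bar P$, and put $k=j+s$ and $D=\bar R^{(j)}/\bar P^{(j)}$. For an $\bar A$-algebra $C$, write $C_A=A\otimes_{\rho,\bar A}C$. Then
\[
 D_A=R^{(k)}/\rho(\bar P^{(j)})R^{(k)}.
\]
Let $\mathfrak M$ be the prime of $D_A$ induced by $P^*$; it contracts to $\fn$ in $A$. Lemma~\ref{lem:tails}(ii) says that
\begin{equation}\label{eq:M}
 \mathfrak M\ \text{and}\ \fn D_A\ \text{become equal when $A\setminus\fn$ is inverted.}
\end{equation}

\emph{Step 1: equations for $P^{(k)}$.} By \eqref{eq:M}, the local ring $O=(D_A)_{\mathfrak M}$ has the finitely generated maximal ideal $\fn O$. Its associated graded ring is therefore Noetherian. Choose a finite set $G\subseteq P^{(k)}$ whose leading forms generate the ideal of leading forms of $P^{(k)}O$. Successive approximation gives
\begin{equation}\label{eq:approx}
 P^{(k)}O\subseteq GO+\fn^eO\qquad(e\ge1).
\end{equation}

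\emph{Step 2: flatness along $\fn$.} Choose a finite set $Z$ of variables of $\bar R^{(j)}$ with $G\subseteq A[\sigma^sZ]$. Let $S\subseteq D$ be the $\bar A$-subalgebra generated by $Z$, so that $S_A$ is a quotient of $A[\sigma^sZ]$. By generic freeness, $S[1/v]$ is flat over $\bar A$ for some nonzero $v\in\bar A$. Then $S'=S_A[1/\rho(v)]$ is flat over $A$. Consequently $\bar S=S'/\fn S'$ is torsion-free over $\bar A$, and
\[
 \bar S\subseteq\bar K\otimes_{\sigma^s,\bar A}S\subseteq\bar K\otimes_{\sigma^s,\bar A}D=\bar K\otimes_{\bar A}(D_A/\mathfrak M),
\]
where the equality is \eqref{eq:M}. Hence $\bar S$ is a domain and $G\subseteq\fn S'$.

Put $E=S'/(G)$. The ring $\bigoplus_e\fn^eE/\fn^{e+1}E$ is a finitely generated $\bar S$-algebra, so generic freeness applies to it. We obtain $c\in A[\sigma^sZ]\setminus P^*$, divisible by $\rho(v)$, with the following property. After $S'$ is replaced by $S_A[1/c]$, and $\bar S$ and $E$ are localized accordingly, each $M_e=\fn^eE/\fn^{e+1}E$ is a projective $\bar S$-module. We claim the following variant of the local criterion for flatness:
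\begin{equation}\label{eq:nzd}
 \begin{gathered}
 \text{if $C$ is an $S'$-algebra flat over $A$, and $g\in C$ is a nonzerodivisor on $C/\fn C$,}\\
 \text{then $g$ is a nonzerodivisor on $C/(GC+\fn^eC)$ for all $e\ge1$.}
 \end{gathered}
\end{equation}
Indeed, since $S'$ and $C$ are flat over $A$, the map $\fn S'\otimes_{S'}C=\fn\otimes_AC\to C$ is injective. Thus $\Tor_1^{S'}(\bar S,C)=0$. Hence $\Tor_1^{S'}(M_e,C)=0$, and by induction $\Tor_1^{S'}(E/\fn^eE,C)=0$. So the sequence
\[
 0\to M_e\otimes_{S'}C\to C/(GC+\fn^{e+1}C)\to C/(GC+\fn^eC)\to0
\]
is exact. Its first term is projective over $C/\fn C$, and \eqref{eq:nzd} follows by induction on $e$.

\emph{Step 3: denominators from $A$.} Let $C=A_\fn\otimes_AD_A[1/c]$. The map $\rho$ sends $\bar A\setminus\{0\}$ into $A\setminus\fn$. Therefore $A_\fn\otimes_AD_A$ is a base change from the field $\bar K$ to $A_\fn$, and $C$ is flat over $A$. By \eqref{eq:M}, $C/\fn C$ is a localization of the domain $D_A/\mathfrak M$. So \eqref{eq:nzd} applies to every $g\in D_A\setminus\mathfrak M$, and \eqref{eq:approx} gives $P^{(k)}C\subseteq GC+\fn^eC$. In other words,
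\begin{equation}\label{eq:denominator}
 \text{for $f\in P^{(k)}$ and $e\ge1$, some $a\in A\setminus\fn$ satisfies } af\in(G,\fn^e)D_A[1/c].
\end{equation}

\emph{Step 4: conclusion.} Apply Proposition~\ref{prop:models} to $\bar P\subseteq\bar R$ with our value of $s$. This gives a finite set $\bar F\subseteq\bar P$ and a nonzero element of $\bar A$, which we lift to $u\in A\setminus\fn$. Take $N$ from Lemma~\ref{lem:entry}, and $b'$ and $G'$ from Lemma~\ref{lem:head} for $P$ and $k$. Put
\[
 F=G\cup G'\cup\rho(\bar F)\subseteq P,\qquad b=b'\,\sigma^s(c)\,\sigma^N(u).
\]
Since $b'\notin P$ and $c,u\notin P^*$, we have $b\notin P$.

Let $Q$ be a prime difference ideal containing $F$ and not $b$. By Lemma~\ref{lem:entry}, $Q$ contains no transform of $u$. So $\bar Q=\rho^{-1}(Q)$ contains $\bar F$ and no transform of the image of $u$. It therefore has a model $\bar R\to C'\to\Lambda_{\bar Q}$ over $\bar P$. The map $\rho$ induces a homomorphism from $\Lambda_{\bar Q}$ to $\Lambda_Q=(R/Q)_{Q_s}$. Thus the canonical map $R^{(k)}\to\Lambda_Q$ factors as
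\[
 R^{(k)}\longrightarrow D_A\longrightarrow C'_A\longrightarrow\Lambda_Q.
\]
Let $C$ be the localization of $C'_A$ at the inverse image of the maximal ideal of $\Lambda_Q$. It is a local tame $A$-algebra. Since $c\notin Q_s$, it is an algebra over $D_A[1/c]$ and over $S'$. Since $\fn\subseteq Q_s$, we have $\fn C\ne C$.

The elements of $A\setminus\fn$ are nonzerodivisors on the flat $\bar A$-module $C/\fn C$. By \eqref{eq:denominator} and \eqref{eq:nzd}, every $f\in P^{(k)}$ lies in $GC+\fn^eC$ for all $e$. Lemma~\ref{lem:tame}(iii) gives $f\in GC$. As $G\subseteq Q$, the image of $f$ in $\Lambda_Q$ is zero, so $f\in Q$. Thus $Q$ contains $G'\cup P^{(k)}$ and not $b'$. By Lemma~\ref{lem:head}, $P\subseteq Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algebras}]
The ring $B$ is a difference quotient of some $A\{y_1,\ldots,y_n\}$, and the chain condition passes to quotients by taking inverse images. Suppose that $I$ is maximal among the radical well-mixed ideals that are not finite intersections of prime difference ideals. Then $I$ is proper and not prime, so $gg'\in I$ for some $g,g'\notin I$. Lemma~\ref{lem:primes} gives $I=\CC(I\cup\{g\})\cap\CC(I\cup\{g'\})$, contradicting maximality.
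\end{proof}

\section{The optimal inverse-transform bound}\label{sec:bound}

Again $m=1$ and $R=A\{y_1,\ldots,y_n\}$. Given $h_1,\ldots,h_n\ge0$, put
\[
 B=A[\sigma^jy_i:j<h_i],\qquad B'=A[\sigma^jy_i:j\le h_i].
\]
Then $B\subseteq B'$ and $\sigma(B)\subseteq B'$. The idea of working in a fixed truncation and lifting primes by going-down is due to Li and Wang \cite[Sections~3 and~4]{LiWang}. We apply their lifting argument in a fibre over $B'$, where flatness is automatic.

\begin{lemma}[A stationary truncation]\label{lem:stationary}
Let $Q$ be a prime difference ideal with $Q\cap B=\sigma^{-1}(Q)\cap B$. There is a reflexive prime difference ideal $Q'\subseteq Q$ with $Q'\cap B'=Q\cap B'$.
\end{lemma}
\begin{proof}
Put $\fp=Q\cap B$ and $\fp'=Q\cap B'$. By hypothesis, the inverse image of $\fp'$ under $\sigma:B\to B'$ is $\fp$. The ring $R$ is a polynomial ring over $B$ and over $B'$, and $\sigma$ maps the variables of the first presentation bijectively onto those of the second. So the map
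\[
 \lambda:\kappa(\fp)\otimes_BR\longrightarrow\kappa(\fp')\otimes_{B'}R
\]
induced by $\sigma$ is a base change of the residue field extension $\kappa(\fp)\to\kappa(\fp')$. In particular, $\lambda$ is flat.

By Zorn's lemma there is a minimal prime difference ideal $Q'$ among those with $Q'\subseteq Q$ and $Q'\cap B'=\fp'$. It defines a prime of the target of $\lambda$, lying over the prime of the source defined by $\sigma^{-1}(Q')$. Since $Q'\cap B=\fp$, the ideal $Q'\subseteq\sigma^{-1}(Q')$ also defines a prime of the source. Going-down yields a prime $Q''\subseteq Q'$ of $R$ with $Q''\cap B'=\fp'$ and $\sigma^{-1}(Q'')=Q'$. Then $\sigma(Q'')\subseteq\sigma(Q')\subseteq Q''$. By minimality $Q''=Q'$, so $Q'$ is reflexive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We have $F\subseteq B'$, and $\dim B=N$ because $A$ is Noetherian. Let $Q\supseteq F$ be a prime difference ideal. The $N+1$ inclusions
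\[
 Q_0\cap B\subseteq Q_1\cap B\subseteq\cdots\subseteq Q_{N+1}\cap B
\]
cannot all be strict. Hence Lemma~\ref{lem:stationary} applies to $Q_k$ for some $k\le N$. It gives a reflexive prime difference ideal $Q'$ with $F\subseteq Q'\subseteq Q_k$. Such an ideal is perfect, so $\PP(F)\subseteq Q_N$. Intersecting over $Q$ and using Lemma~\ref{lem:primes}, we obtain $\PP(F)\subseteq\sigma^{-N}(\CC(F))$. The opposite inclusion holds because $\PP(F)$ is reflexive and contains $\CC(F)$.

For optimality, assume $N\ge1$. Let $K$ be a difference field and $A=K[t_1,\ldots,t_d]$, with $\sigma(t_i)=t_{i+1}$ and the convention $t_{d+1}=0$. Take
\[
 F=\{\sigma^{h_1}y_1-y_2,\ \ldots,\ \sigma^{h_{n-1}}y_{n-1}-y_n,\ \sigma^{h_n}y_n-t_1\}.
\]
The quotient of $R$ by the difference ideal generated by $F$ is the polynomial ring over $K$ in $y_1,\sigma y_1,\ldots,\sigma^{N-1}y_1$, with $\sigma^Ny_1=0$. That difference ideal is thus prime and equals $\CC(F)$. So $y_1\in\PP(F)$, while $\sigma^{N-1}y_1\notin\CC(F)$.
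\end{proof}

\section{Two nonreflexive endomorphisms}\label{sec:two}

Let $K$ be a field with $m\ge2$ commuting endomorphisms. Give $R_0=K[y_{i,j}:i,j\ge0]$ the difference structure
\[
 \sigma_1y_{i,j}=y_{i+1,j},\qquad \sigma_2y_{i,j}=y_{i,j+1},\qquad \sigma_ly_{i,j}=y_{i,j}\quad(l\ge3).
\]
This is a difference quotient of $K\{y_1,\ldots,y_n\}$ for every $n\ge1$. For $m=2$ it is $K\{y\}$.

\begin{proposition}[An infinite chain of primes]\label{prop:chain}
Put $g_k=y_{2k,0}\,y_{0,2k}-y_{2k+1,0}\,y_{0,2k+1}$ and
\[
 I_N=(y_{i,j}:i,j\ge1)+(g_1,\ldots,g_N)\subseteq R_0.
\]
Then $I_1\subsetneq I_2\subsetneq\cdots$ are prime difference ideals, and each is $\sigma_l$-reflexive for $l\ge3$.
\end{proposition}
\begin{proof}
Each monomial of $\sigma_1g_k$ and of $\sigma_2g_k$ has a factor $y_{i,j}$ with $i,j\ge1$. So $I_N$ is a difference ideal. The $g_k$ involve disjoint sets of variables. Hence $R_0/I_N$ is a polynomial ring over the tensor product of $N$ copies of the geometrically integral algebra $K[a,b,c,d]/(ab-cd)$. It is therefore a domain, and $g_{N+1}$ is nonzero in it. Finally, $R_0/I_N=K\otimes_{K_0}D$ for an algebra $D$ over the prime field $K_0$. For $l\ge3$ the operator $\sigma_l$ acts as $\sigma_l\otimes1$, which is injective.
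\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
If $r\le1$, the ideals in question are admissible, and Theorem~\ref{thm:reflexive-base} applies. If $r\ge2$, the inverse images of the $I_N$ in $K\{y_1,\ldots,y_n\}$ form a strictly ascending chain of such ideals.
\end{proof}

Finite decomposition into primes fails as well, even for one equation.

\begin{proposition}[Infinitely many components]\label{prop:components}
Let $m=2$. There are infinitely many minimal prime difference ideals of $K\{y\}$ over the binomial $y_{2,0}\,y_{0,2}-y_{1,1}^2$.
\end{proposition}
\begin{proof}
For $k\ge2$ put $f_k=y_{k,0}\,y_{0,k}-y_{k-1,1}\,y_{1,k-1}$, so that the binomial is $f_2$. Fix $N\ge3$. Let $\phi$ be the $K$-algebra map from $K\{y\}$ to the polynomial ring in $v$, $w$ and $p_k,q_k,r_k$ $(0\le k<N)$ defined by
\[
 y_{i,j}\mapsto p_k\,q_k^i\,r_k^j\quad(k=i+j<N),\qquad y_{N,0}\mapsto v,\qquad y_{0,N}\mapsto w,
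\]
with all other $y_{i,j}$ sent to $0$. Let $\psi$ be the endomorphism of the target that acts as $\sigma_1$ on $K$, sends $v$ and $w$ to $0$, and is otherwise given by
\[
 (p_k,q_k,r_k)\mapsto
 \begin{cases}
 (p_{k+1}q_{k+1},\,q_{k+1},\,r_{k+1}),&k<N-1,\\
 (v,1,0),&k=N-1.
 \end{cases}
\]
Checking on the variables gives $\psi\phi=\phi\sigma_1$. So $J_N=\ker\phi$ is stable under $\sigma_1$, and by symmetry under $\sigma_2$. It is a prime containing $f_2$. It does not contain $f_N$, since $\phi(f_N)=vw$.

Choose a minimal prime difference ideal $J'_N$ over $f_2$ inside $J_N$. Modulo $J'_N$, the $y_{i,j}$ with $i+j<N$ are nonzero, and $y_{i+2,j}\,y_{i,j+2}=y_{i+1,j+1}^2$. For $k<N$, the elements $y_{k,0},y_{k-1,1},\ldots,y_{0,k}$ therefore form a geometric progression in the residue field, which gives $f_k\in J'_N$. Thus $N$ is the least $k$ with $f_k\notin J'_N$, and the ideals $J'_N$ are distinct.
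\end{proof}

\section{An example and final remarks}\label{sec:final}

In Theorem~\ref{thm:main}, the Noetherian hypothesis cannot be weakened to the chain condition for radical well-mixed ideals of $A$, or even to finiteness of its spectrum. The ring below is of the classical type used to make polynomial rings have unexpectedly large dimension \cite{Seidenberg}.

\begin{example}\label{ex:base}
Let $K$ be a field, $L=K(z_0,z_1,\ldots)$ a purely transcendental extension, and $A=K+tL[[t]]$. The only primes of $A$ are $0$ and $\mathfrak m=tL[[t]]$. Define $\sigma(a)=a(0)\in K$, and write $y_j=\sigma^jy$. Let $I_N$ be the kernel of the $A$-algebra map
\[
 A\{y\}\longrightarrow L[[t]][y_N,y_{N+1},\ldots]
\]
that sends $y_j$ to $z_j$ for $j<N$ and fixes the other variables. Let $f\in I_N$. Setting $t=0$ and using the algebraic independence of the $z_j$, we see that all coefficients of $f$ lie in $\mathfrak m$. Hence $\sigma(f)=0$, and $I_N$ is a prime difference ideal. We have $I_N\subseteq I_{N+1}$ and $ty_N-tz_N\in I_{N+1}\setminus I_N$. So the chain condition fails in $A\{y\}$.
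\end{example}

\begin{remark}
For $m\ge2$ we have not decided whether the admissible ideals of $A\{y_1,\ldots,y_n\}$ satisfy the chain condition for every Noetherian $A$. Theorem~\ref{thm:reflexive-base} covers the case in which the admissible primes of $A$ are $\sigma$-reflexive. In general, our method would need Proposition~\ref{prop:models} with $s>0$. Its proof uses Lemma~\ref{lem:head}, which depends on $R$ being of finite type over its tails.
\end{remark}

\end{document}
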